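# Optimal window regularity for wave packet smoothness spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bytchenkoff and Voigtlaender proved that (α,β) wave packet systems with very smooth windows are Banach frames and atomic decompositions for the wave packet smoothness spaces, in dimension 2 and for β ≤ α < 1. We determine the optimal Fourier decay exponent in their theorem, in every dimension d ≥ 2. For planar wave atoms, in the unweighted Banach range, it drops from 38 to any number above 2. We extend the theorem to β ≤ (1+α)/2 and show that the required coverings exist exactly in this range, which answers their question. We also characterise the embeddings between any two of these spaces.

## 1. Setting and results

Let $d\ge2$ and $\alpha,\beta\in[0,1]$. Put $\omega=\alpha+(d-1)\beta$ and $\bar\omega=d-\omega$. Call $(\alpha,\beta)$ *admissible* if $2\beta\le1+\alpha$. We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $B_r=\{|\xi|<r\}$.

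For admissible parameters, a *grid* is a family
$$b_i=|b_i|e_i,\qquad T_i=O_i\operatorname{diag}(R_i^\alpha,R_i^\beta,\dots,R_i^\beta)\qquad(i\in I).$$
Here $R_i\in\{1,2,4,\dots\}$, $R_i\asymp\langle b_i\rangle$, and $O_i$ is orthogonal with first column $e_i$. We require that the cells
$$Q_i^L=\{\xi\in b_i+T_iB_L:\ R_i/L<\langle\xi\rangle<LR_i\}$$
have bounded overlap for every $L$ and cover $\mathbb R^d$ for some $L$. Put $\Delta_i=|\det T_i|=R_i^\omega$.

Let $(\varphi_i)$ be the smooth partition of unity constructed in §2, and let $P_if=\mathcal F^{-1}(\varphi_i\hat f)$. For $0<p,q\le\infty$ and $s\in\mathbb R$, the space $\mathcal W=\mathcal W^{p,q}_s(\alpha,\beta)\subset\mathcal S'$ and its coefficient space $\mathcal C$ have the quasi-norms
$$\|f\|_{\mathcal W}=\big\|(R_i^s\|P_if\|_p)_i\big\|_{\ell^q},\qquad \|c\|_{\mathcal C}=\big\|(R_i^s\Delta_i^{1/2-1/p}\|(c_{ik})_k\|_{\ell^p})_i\big\|_{\ell^q}.$$

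Given windows $\gamma=(\gamma_i)$ and a step $\delta>0$, the *wave packet system* $(\gamma_{ik})_{i\in I,k\in\mathbb Z^d}$ is defined by
$$\hat\Gamma_i(\xi)=\hat\gamma_i(T_i^{-1}(\xi-b_i)),\qquad x_{ik}=\delta T_i^{-\top}k,\qquad \gamma_{ik}=\Delta_i^{-1/2}\Gamma_i(\cdot-x_{ik}).$$
It is an *atomic decomposition* if the synthesis operator $S_\gamma^\delta c=\sum c_{ik}\gamma_{ik}$ is bounded from $\mathcal C$ to $\mathcal W$ and has a bounded linear right inverse. It is a *Banach frame* if the analysis operator $A^\delta_\gamma f=(\langle f,\gamma_{ik}\rangle)$ is bounded from $\mathcal W$ to $\mathcal C$ and has a bounded linear left inverse. As in [BV], the pairing means $\sum_j\langle P_jf,\gamma_{ik}\rangle$.

We measure regularity by
$$\|\gamma\|_{K,n}=\sup_i\max_{|m|\le n}\sup_\zeta\langle\zeta\rangle^K|\partial^m\hat\gamma_i(\zeta)|.$$
The windows are *nondegenerate* if there are $L_0,c>0$ such that every $\xi$ lies in some $b_i+T_iB_{L_0}$ with $|\hat\Gamma_i(\xi)|\ge c$.

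For $d=2$ and $\beta\le\alpha$, the family in [BV, Lemma 5.1] is a grid, and the definitions above give the spaces and systems of [BV]. The non-vanishing assumption made there implies nondegeneracy.

### Previous results

Fix $p_0,q_0\in(0,1]$ and $s_0\ge0$. Put $\tau_0=\min(p_0,q_0)$ and
$$\mathcal P=\{(p,q,s):p\ge p_0,\ q\ge q_0,\ |s|\le s_0\}.$$
Theorems 9.3 and 9.4 of [BV] give atomic decompositions and Banach frames for all $(p,q,s)\in\mathcal P$ when $d=2$, $\beta\le\alpha<1$ and $\delta$ is small. Their hypotheses imply $\|\gamma\|_{K,n}<\infty$ with $n>2/p_0$ and
$$K=\frac{3+s_0+3/\tau_0+5\alpha/p_0}{1-\alpha}.\tag{1.1}$$
Theorem 6.5 of [BV] characterises the embeddings between two such spaces when the two pairs $(\alpha,\beta)$ are comparable coordinatewise. The remark after Lemma 7.4 there asks whether almost structured coverings exist for $\beta>\alpha$.

The frame theorems of [BV] rest on the general criteria of [V1], and the sequel [By] keeps their hypotheses. The case $\alpha=1$, $d=2$ is treated with shearlets in [VP]. Other sufficient conditions appear in [Fo, NR] and, for warped systems, in [HV]. For $p,q\ge1$, [RVV] proves the stronger conclusion that the frame operator is invertible, under Schur-type conditions with additional weights. Embeddings for $\alpha=\beta$ are characterised in [GFWZ, V2]. I know of no previous determination of the optimal exponent, and of no solution of the other two problems.

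### New results

Put $\tau=\min(1,p,q)$ and $t=|1/p-1/2|$. Define $a,h,\lambda$ according to the operator considered:

| | $a$ | $h$ | $\lambda$ |
|---|---|---|---|
| synthesis | $s-\omega(\frac1p-1)_+$ | $\max\{\frac1p-\frac12,\frac12,1-\frac1p\}$ | $\frac1q$ |
| analysis | $-s$ | $\max\{\frac1p,\frac12\}$ | $\frac1\tau-\frac1q$ |

In both cases $0\le h-t\le\frac12$. With $\sigma=a+\bar\omega\lambda$, let
$$K_1=\frac d\tau,\qquad K_2=\sigma+\omega h,\qquad K_3=\frac{\bar\omega/\tau-\sigma}{1-\alpha},$$
$$K_4=\begin{cases}\dfrac{\bar\omega/\tau-(\alpha-\beta)\sigma}{1-\alpha}+(\alpha-\beta)t,&\beta\le\alpha,\\[2mm] \dfrac d\tau+h\,\dfrac{\beta-\alpha}{1-\beta},&\beta>\alpha.\end{cases}$$
Let $K_4'$ be $K_4$ with $h$ replaced by $t$, so that $K_4'=K_4$ if $\beta\le\alpha$. Set
$$K^+=\max(K_1,K_2,K_3,K_4),\qquad K^-=\begin{cases}\max(K_1,K_2,K_3,K_4'),&p\le1,\\ \max(K_1,K_2,K_3),&p>1.\end{cases}$$

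**Theorem A.** *Let $(\alpha,\beta)$ be admissible with $\alpha<1$. Fix a grid and one of the two operators.*

*(i) Let $\gamma$ be nondegenerate with $\|\gamma\|_{K,n}<\infty$, where $K>K^+$ and $n>\max\{d,\,d/p-d/2\}$. Then there is $\delta_0>0$ such that for $\delta\le\delta_0$ the system is an atomic decomposition (synthesis case) or a Banach frame (analysis case). If the hypotheses hold throughout $\mathcal P$, then $\delta_0$ and the inverse can be chosen independently of $(p,q,s)\in\mathcal P$.*

*(ii) If $K<K^-$, there is a nondegenerate compactly supported window $\gamma\in L^2$, the same for all $i$, with $\|\gamma\|_{K,n}<\infty$ for every $n$, for which the operator is unbounded for every rational $\delta>0$.*

In particular $K^+=K^-$ in each of the following cases:

- $\alpha=\beta$;
- $\beta\le\alpha$ and $p\le1$;
- synthesis with $p\le1$;
- $|s|$ sufficiently large.

For the statement proved in [BV], which concerns the whole family $\mathcal P$, the exponent is always exact.

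**Corollary.** *Let $\beta\le\alpha<1$. The infimum of the exponents $K$ for which the conclusion of Theorem A(i) holds throughout $\mathcal P$ equals $\max_{\mathcal P}K^+$. For $p_0=q_0=1$ this is, for both operators,*
$$\frac{\bar\omega}{1-\alpha}+\max\Big\{\frac{s_0}{1-\alpha},\ (\alpha-\beta)\Big(\frac{s_0}{1-\alpha}+\frac12\Big)\Big\}.$$
*For admissible $\beta>\alpha$, the infimum lies within $1/2$ of $\max_{\mathcal P}K^+$.*

*Proof.* If $\beta\le\alpha$, the value of $K_4$ at any $p>1$ is at most its value at $p=1$. Hence $\max_{\mathcal P}K^+=\max_{\mathcal P}K^-$. For $p_0=q_0=1$, the maxima of $K_3$ and $K_4$ occur at $\sigma=-s_0$, $t=\frac12$. They dominate $K_1$ and $K_2$, since $K_1,K_2\le s_0+d$ and $\bar\omega\ge d(1-\alpha)$. If $\beta>\alpha$, use $h\le1/p_0$, the value $t=1/p_0-1/2$ at $p=p_0$, and $\beta-\alpha\le1-\beta$. ∎

For $d=2$ and $\beta\le\alpha$ one has $\max_{\mathcal P}K^+\le(s_0+2/\tau_0+3\alpha/p_0)/(1-\alpha)$. This is smaller than (1.1), so Theorem A contains both frame theorems of [BV].

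For example, take wave atoms ($\alpha=\beta=\frac12$) with $p_0=q_0=1$ and $s_0=0$. Then [BV, Theorem 9.3] requires decay of order at least 38 in every direction, and the remark after it asks for $C_c^{50}$ windows. The optimal exponent is 2, and $C_c^3$ suffices.

I do not settle the endpoint $K=K^+$ or the individual spaces with $K^-<K^+$. I make no claim about the canonical dual frame.

The next theorem shows that admissibility is necessary. Extending [BV, Definition 7.1] to $\mathbb R^d$, an *$(\alpha,\beta)$-covering* consists of bounded open sets $U_i$, each meeting boundedly many others, with unit vectors $e_i$ such that for $\xi,\eta\in U_i$
$$|U_i|\asymp\langle\xi\rangle^\omega,\qquad \big||\xi|-|\eta|\big|\lesssim\langle\xi\rangle^\alpha,\qquad \operatorname{dist}(\xi,\mathbb Re_i)\lesssim\langle\xi\rangle^\beta .$$
It is *structured* if $U_i=b_i+T_iU$ for a fixed $U$, the matrices $T_i^{-1}T_j$ are bounded for intersecting sets, and the images of a compact subset of $U$ already cover. *Almost structured* allows finitely many base sets $U$.

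**Theorem B.** *For $\alpha,\beta\in[0,1]$ the following are equivalent.*

1. *$2\beta\le1+\alpha$.*
2. *There is a structured $(\alpha,\beta)$-covering.*
3. *There is an almost structured $(\alpha,\beta)$-covering.*
4. *Some $(\alpha,\beta)$-covering has a subordinate partition of unity $(\psi_i)$ with $\sup_i\|\check\psi_i\|_1<\infty$.*

Now let $(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$ be any two admissible pairs. Their coordinatewise minimum and maximum are also admissible. Denote the four corresponding values of $\omega$ by $\omega_1,\omega_2,\omega_\wedge,\omega_\vee$, and put
$$\nu=\Big(\frac1{q_2}-\min\Big\{\frac1{p_1},1-\frac1{p_1}\Big\}\Big)_+,\qquad \mu=\Big(\max\Big\{\frac1{p_2},1-\frac1{p_2}\Big\}-\frac1{q_1}\Big)_+ .$$

**Theorem C.** *One has $\mathcal W^{p_1,q_1}_{s_1}(\alpha_1,\beta_1)\hookrightarrow\mathcal W^{p_2,q_2}_{s_2}(\alpha_2,\beta_2)$ if and only if $p_1\le p_2$ and*
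$$s_1-s_2\ge\omega_\wedge\Big(\frac1{p_1}-\frac1{p_2}\Big)+\nu(\omega_1-\omega_\wedge)+\mu(\omega_2-\omega_\wedge)+(d-\omega_\vee)\Big(\frac1{q_2}-\frac1{q_1}\Big)_+,$$
*with strict inequality if $q_1>q_2$.*

Several of our tools are standard: band-limited dual windows and perturbation arguments [FJ, Fo, NR], Schur's test over frequency cells [V1], and testing on coinciding or widely separated translates [V2]. The improvement in Theorem A comes from the estimate for one pair of cells in §3 and the count in §4. Section 5 then obtains the inverses without further loss of regularity.

## 2. Geometry and the proof of Theorem B

Let $H_{R,e}$ act as $R^\alpha$ on the unit vector $e$ and as $R^\beta$ on $e^\perp$. Put $H_\xi=H_{\langle\xi\rangle,\xi/|\xi|}$ and $H_0=\mathrm{Id}$. Let $\theta$ be the angle between $e$ and $e'$. In suitable orthonormal bases, $H_{R,e}^{-1}H_{\rho,e'}$ is the direct sum of $(\rho/R)^\beta\mathrm{Id}_{d-2}$ and
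$$\begin{pmatrix}(\rho/R)^\alpha\cos\theta&-\rho^\beta R^{-\alpha}\sin\theta\\ \rho^\alpha R^{-\beta}\sin\theta&(\rho/R)^\beta\cos\theta\end{pmatrix}.\tag{2.1}$$
Call $T,T'$ *comparable* if $T^{-1}T'$ and its inverse are bounded. For admissible parameters, (2.1) shows that $H_{R,e}$ and $H_{\rho,e'}$ are comparable when $\rho\asymp R$ and $\sin\theta\lesssim R^{\beta-1}$. Since $T_i=H_{R_i,e_i}O_i$, every grid has the following properties.

**(G1)** $T_i$ is comparable to $H_\xi$ for $\xi\in Q_i^L$. Thus intersecting cells have comparable matrices, and each cell meets boundedly many others.

**(G2)** Only $O(1)$ indices have $R_i=R$, $e_i$ in a given cap of radius $R^{\beta-1}$, and $|b_i|$ in a given interval of length $R^\alpha$.

Indeed, for two such indices, $b_i-b_j$ has component $O(R^\alpha+R^{2\beta-1})=O(R^\alpha)$ along $e_j$ and $O(R^\beta)$ orthogonal to it. So bounded overlap applies. Consequently, if $\Omega$ is a cap or equatorial band of width $\gtrsim R^{\beta-1}$, then $O(R^{\bar\omega}|\Omega|)$ indices have $R_i=R$ and $e_i\in\Omega$.

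Fix $L$ so large that the $Q_i^L$ cover and contain $b_i+T_iB_{1/L}$. Take a smooth $\chi\ge0$ equal to 1 on $[0,1]$ and to 0 on $[3/2,\infty)$. Set
$$\chi_i^L(\xi)=\chi\Big(\frac{|T_i^{-1}(\xi-b_i)|}L\Big)\chi\Big(\frac{\langle\xi\rangle}{LR_i}\Big)\chi\Big(\frac{R_i}{L\langle\xi\rangle}\Big),\qquad \varphi_i=\frac{\chi_i^L}{\sum_j\chi_j^L},\qquad\tilde\varphi_i=\chi_i^{2L},\qquad Q_i=Q_i^{4L}.$$
By (G1), the functions $\varphi_i(b_i+T_i\cdot)$ and $\tilde\varphi_i(b_i+T_i\cdot)$ are bounded in $C_c^\infty$. Also $\tilde\varphi_i\varphi_i=\varphi_i$ and $\int\varphi_i\asymp|Q_i|\asymp\Delta_i$. In particular, a set $E\subset\{\langle\xi\rangle\asymp R\}$ contains $\lesssim|E|R^{-\omega}$ cells and meets $\gtrsim|E|R^{-\omega}$ cells. We call this *counting by volume*.

We use three classical inequalities [T, Chapter 1]. If $f,g$ have spectrum in $b+TB_C$ and $\Delta=|\det T|$, then for fixed $c>0$
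$$\|f\|_r\lesssim\Delta^{1/p-1/r}\|f\|_p\quad(p\le r),\tag{2.2}$$
$$\|f*g\|_p\lesssim\Delta^{1/p-1}\|f\|_p\|g\|_p\quad(p\le1),\tag{2.3}$$
$$\|(f(cT^{-\top}k))_k\|_{\ell^p}\lesssim\Delta^{1/p}\|f\|_p.\tag{2.4}$$
The constants are uniform for $p\ge p_0$. By (2.3) or Young's inequality,
$$\Big\|\sum f_i\Big\|_{\mathcal W}\lesssim\|(R_i^s\|f_i\|_p)_i\|_{\ell^q}\quad\text{if }\operatorname{supp}\hat f_i\subset Q_i.\tag{2.5}$$
As usual for decomposition spaces [V2], $\mathcal W$ is complete and does not depend on the partition. The $\tau$-th power of its quasi-norm is subadditive.

**Proof of Theorem B.** *(1)⇒(2).* Choose a maximal set $\{b_i\}$ for which the ellipsoids $b_i+H_{b_i}B_\varepsilon$ are disjoint. The matrices $H_\eta$ and $H_\xi$ are comparable for $\eta\in\xi+H_\xi B_{1/2}$. Hence, by maximality, the sets $b_i+H_{b_i}B_{C\varepsilon}$ cover, with $C$ independent of $\varepsilon\le1/2$.

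Take $\varepsilon=1/(4C)$ and dyadic $R_i\asymp\langle b_i\rangle$. If $\xi\in Q_i^L$, then $b_i+H_{b_i}B_\varepsilon$ lies in $\xi+H_\xi B_{C(L)}$ and has comparable volume. Disjointness therefore gives bounded overlap, so grids exist.

The sets $U_i=b_i+H_{b_i}B_{1/2}$ form a structured $(\alpha,\beta)$-covering. The radial condition holds because $\big||\xi|^2-|b_i|^2\big|\lesssim R_i^{1+\alpha}+R_i^{2\beta}$ on $U_i$.

*(2)⇒(3)* is trivial.

*(3)⇒(4).* An almost structured covering has a subordinate partition of unity with $\psi_i(b_i+T_i\cdot)$ bounded in $C_c^\infty$ [BV, Theorem 2.4]. This gives (4).

*(4)⇒(1).* Suppose that $2\beta>1+\alpha$. Since $\omega>0$, the function $\langle\xi\rangle$ is essentially constant on each $U_i$. So a dyadic annulus of radius $R$ meets $O(R^{d-\omega})$ of the sets. As $\sum|\psi_i|^2\gtrsim1$, for arbitrarily large $R$ we find $\psi=\psi_i$ with
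$$\|\psi\|_2^2\gtrsim R^\omega,\qquad U=U_i\subset\{\,\big||\xi|-R\big|\lesssim R^\alpha\}.$$
By Hölder's inequality and $|\psi|\lesssim1_U$,
$$R^{3\omega}\lesssim\|\check\psi\|_2^6\le\|\check\psi\|_1^2\|\check\psi\|_4^4\lesssim\|\psi*\psi\|_2^2\lesssim\|\mathcal F^{-1}1_U\|_4^4 .$$
Cut $U$ into $O(1)$ pieces of diameter at most $R^\beta/10$. One piece $E$ satisfies
$$R^{3\omega}\lesssim\|\mathcal F^{-1}1_E\|_4^4=\iint_{E\times E}|E\cap(E+\xi-\eta)|\,d\xi\,d\eta.\tag{2.6}$$
Put $\Lambda=R^{(1+\alpha)/2}=o(R^\beta)$. The pairs with $|\xi-\eta|\le\Lambda$ have measure $O(R^\omega R^\alpha\Lambda^{d-1})=o(R^{2\omega})$.

For the other pairs, put $z=\xi-\eta$. Every $\zeta\in E\cap(E+z)$ satisfies $\big||\zeta|^2-|\zeta-z|^2\big|\lesssim R^{1+\alpha}$. So $\zeta$ lies in a slab of width $O(\Lambda)$ at distance at most $R/10$ from the origin. This slab is uniformly transversal to the spheres that meet $E$. Hence
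$$|E\cap(E+z)|\lesssim R^\alpha\Lambda R^{(d-2)\beta}=o(R^\omega).$$
The right side of (2.6) is therefore $o(R^{3\omega})$, a contradiction. ∎

## 3. One pair of cells

In §§3–6 the parameters are admissible and $\alpha<1$, so also $\beta<1$. In §§3–4 all constants are uniform on $\mathcal P$ and for $\delta$ in compact subsets of $(0,\infty)$.

After rescaling the coefficients by $\Delta_i^{1/2-1/p}$, the norm of $\mathcal C$ becomes $\|(R_i^s\|c_i\|_p)_i\|_q$. The two operators then have the components
$$S_ic=\Delta_i^{1/p-1}\sum_kc_k\Gamma_i(\cdot-x_{ik}),\qquad A_if=\Delta_i^{-1/p}\big(\langle f,\Gamma_i(\cdot-x_{ik})\rangle\big)_k.$$

For a pair $(i,j)$ write $R=R_i$, $\rho=R_j$ and $\theta=\angle(e_i,e_j)$. Let $\varsigma_1,\dots,\varsigma_d$ be the singular values of $U=T_i^{-1}T_j$. Define
$$v=\prod\varsigma_m=(\rho/R)^\omega,\qquad V=\prod\max(1,\varsigma_m),\qquad Z=\sup_\xi\#\big(Q_j\cap(\xi+\delta^{-1}T_i\mathbb Z^d)\big),$$
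$$M=1+\frac{\min(R,\rho)^{\max(\alpha,\beta)}}{\max(R,\rho)^{\min(\alpha,\beta)}}\sin\theta .$$
The number $M$ measures the misalignment of the two cells, and $Z$ measures aliasing.

**Lemma 1.** *We have $V\asymp\max(1,v)M$ and $Z\lesssim\max(1,v)\min(M,1/|\cos\theta|)$. If $R\asymp\rho$, then $\|U\|\lesssim M$.*

*Proof.* If $\rho\le R$, the block (2.1) has determinant at most 1. So $V$ is the larger of 1 and the norm of that block, which is $\asymp M$. For $\rho>R$, use $V(U)=v\,V(U^{-1})$. The bound on $\|U\|$ also follows from (2.1).

The unit neighbourhood of $UB_C$ has volume $O(V)$, so $Z\lesssim V$. It remains to prove the bound with $1/|\cos\theta|$.

Let $\beta\le\alpha$. The lattice lies in hyperplanes orthogonal to $e_i$, and $Q_j$ meets $O(1+(\rho/R)^\alpha)$ of them. Each section of the tube $Q_j$ is covered by $O(1/|\cos\theta|)$ balls of radius $\rho^\beta$. Each ball contains $O((1+(\rho/R)^\beta)^{d-1})$ lattice points of that hyperplane.

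Let $\beta>\alpha$. Then $Q_j$ meets $O((1+(\rho/R)^\beta)^{d-1})$ lattice lines parallel to $e_i$. It meets each within a segment of length $O(\rho^\alpha/|\cos\theta|)$, and the spacing on the line is $\asymp R^\alpha$. ∎

**Lemma 2.** *Suppose that $|\partial^m\hat\gamma_i|\le\epsilon$ on $T_i^{-1}(Q_j-b_i)$ for $|m|\le n$, with $n$ as in Theorem A. Then, with the respective values of $h$,*
$$\|P_jS_ic\|_p\lesssim\epsilon\,v^{-(1/p-1)_+}V^tZ^{h-t}\|c\|_p,\qquad \|A_iP_jf\|_p\lesssim\epsilon\,V^tZ^{h-t}\|P_jf\|_p.$$

*Proof.* A modulation and an $L^p$-isometric dilation reduce us to $T_i=\mathrm{Id}$ and $b_i=0$, up to unimodular factors in the coefficients. Let $\Phi$ be $\varphi_j$ or $\tilde\varphi_j$ in these coordinates, and let $u=\gamma_i*\check\Phi$.

Let $\Sigma$ be the positive matrix with the principal axes of $UB_1$ and eigenvalues $\min(1,\varsigma_m)$. Then $\|\Sigma\|\le1$, $\|U^{-1}\Sigma\|\le1$ and $\det\Sigma=v/V$. By Leibniz' rule, $(\Sigma\nabla)^m\hat u=O(\epsilon)$ for $|m|\le n$, and its support has measure $O(v)$. Plancherel's theorem gives
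$$\|\langle\Sigma x\rangle^nu\|_2\lesssim\epsilon v^{1/2}.$$
If $\hat g$ is supported in $\operatorname{supp}\Phi$, periodisation and Cauchy–Schwarz give $\sum_k|g(y-\delta k)|^2\lesssim Z\|g\|_2^2$. We apply this to $g=(\Sigma x)^mu$.

Since $\|\Sigma\|\le1$, both the integral and the lattice sums of $\langle\Sigma x\rangle^{-b}$ are $O(V/v)$ when $b>d$. Hölder's inequality therefore yields, for $\min(1,p)\le r\le2$,
$$\|u\|_r\lesssim\epsilon v^{1-1/r}V^{1/r-1/2},\qquad \sup_y\|(u(y-\delta k))_k\|_r\lesssim\epsilon v^{1-1/r}V^{1/r-1/2}Z^{1/2}.\tag{3.1}$$

Consider the map $c\mapsto\sum c_ku(\cdot-\delta k)$ from $\ell^p$ to $L^p$.

- For $p\le1$ its norm is $\|u\|_p$.
- For $p=2$ its norm is $O(\epsilon Z^{1/2})$, by periodisation.
- For $p=\infty$ its norm is $O(\epsilon(VZ)^{1/2})$, by (3.1) with $r=1$.

Interpolation between $p=1,2,\infty$ proves the synthesis estimate. Taking adjoints, with $\Phi=\tilde\varphi_j$, proves the analysis estimate for $p\ge1$.

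For $p<1$, again take $\Phi=\tilde\varphi_j$. The sampling theorem and (2.4) give $P_jf=\sum_mz_m\check\Phi(\cdot-y_m)$ with $\|z\|_p\lesssim v^{1/p-1}\|P_jf\|_p$. The coefficients of $\check\Phi(\cdot-y)$ are $\overline{u(y-\delta k)}$. The $p$-triangle inequality and (3.1) with $r=p$ finish the proof. ∎

## 4. Boundedness

For $N\in\{2,4,8,\dots\}$, write $i\sim_Nj$ if $Q_j$ meets $b_i+T_iB_N$. For the least such $N$, Lemma 2 applies with $\epsilon\lesssim N^{-K}\|\gamma\|_{K,n}$.

Put $m_{ij}=(\rho/R)^aV^tZ^{h-t}$. For a set $\mathcal E$ of pairs, define
$$[\mathcal E]=\Big(\sup_i\sum_{j:(i,j)\in\mathcal E}m_{ij}^\tau\Big)^{\lambda}\Big(\sup_j\sum_{i:(i,j)\in\mathcal E}m_{ij}^\tau\Big)^{1/\tau-\lambda}.$$

**Lemma 3.** *The pairs $i\sim_Nj$ split into $O(\log^2N)$ sets $\mathcal E$ with $[\mathcal E]\lesssim N^{K^+}$.*

*Proof.* Take $\xi\in Q_j\cap(b_i+T_iB_N)$. Then $\rho\lesssim NR$, and so $\rho^\beta\lesssim NR^\beta$. The point $\xi$ is within $NR^\beta$ of $\mathbb Re_i$ and within $O(\rho^\beta)$ of $\mathbb Re_j$. Hence
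$$\sin\theta\lesssim\Theta:=\min(1,NR^\beta/\rho),\qquad \Theta\gtrsim\max(R^{\beta-1},\rho^{\beta-1}).\tag{4.1}$$
Put $X=1/(1-\alpha)$ and $Y=1/(1-\beta)$, and fix a large constant $C_0$.

**High scales: $R^{1-\max(\alpha,\beta)}\ge C_0N$.** These pairs form one set $\mathcal E$. Here $|\xi-b_i|\le R/C_0$, so $\rho\asymp R$. By (4.1), $M\lesssim1$ if $\beta\le\alpha$, while
$$M\lesssim1+NR^{2\beta-1-\alpha}\lesssim N^{(\beta-\alpha)Y}\le N\qquad\text{if }\beta>\alpha.$$
Lemma 1 now gives
$$Q_j\subset b_i+T_iB_{CN}.\tag{4.2}$$
Counting by volume, each $i$ has $O(N^d)$ partners.

For fixed $j$, the direction $e_i$ lies in one of $O(N^{d-1})$ caps of radius $R^{\beta-1}$. On each of them $b_j\cdot e$ varies by $O(R\cdot NR^{\beta-1}\cdot R^{\beta-1})=O(NR^\alpha)$. Also $|b_i|=b_j\cdot e_i+O(NR^\alpha)$ by (4.2). By (G2), $j$ has $O(N^d)$ partners. Thus $[\mathcal E]\lesssim N^{d/\tau}\sup M^h\lesssim N^{K^+}$.

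For the remaining pairs, both $R$ and $\rho$ are $O(NR^{\max(\alpha,\beta)})$. We split them according to $(R,\rho)$, which gives $O(\log^2N)$ sets, and write $R=N^x$, $\rho=N^y$. Changes of size $O(1/\log N)$ in $x,y$ affect only constants.

**Low scales, $\beta\le\alpha$.** Here $0\le x\le X$ and $0\le y\le1+\alpha x$. By (4.1) and (G2), each $i$ has $O(\rho^{\bar\omega}\Theta^{d-1})$ partners, and each $j$ has $O(R^{\bar\omega}\Theta^{d-1})$.

The same bounds hold if each pair is weighted by $\min(M,1/|\cos\theta|)^{1/2}$. Indeed, pairs with $|\cos\theta|<1/2$ occur only when $\Theta\gtrsim1$. Moreover $M\lesssim\min(R,\rho)^{1-\beta}$. For $2^m\lesssim\min(R,\rho)^{1-\beta}$, the band $|\cos\theta|\le2^{-m}$ contains $O(2^{-m}\rho^{\bar\omega})$ indices $j$, respectively $O(2^{-m}R^{\bar\omega})$ indices $i$. The series $\sum2^{m/2}2^{-m}$ converges.

Since $(h-t)\tau\le\frac12$, Lemma 1 gives $[\mathcal E]\lesssim N^{F(x,y)}$, where $\vartheta=\min(0,1+\beta x-y)$ and
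$$F=\sigma(y-x)+\omega h(y-x)_++t\big(\alpha\min(x,y)-\beta\max(x,y)+\vartheta\big)_++\frac{\bar\omega x+(d-1)\vartheta}\tau .$$
The lines $y=x$ and $y=1+\beta x$ cut the region into convex polygons, and $F$ is convex on each. Its values at the vertices are:

| $(0,0)$ | $(X,X)$ | $(0,1)$ | $(X,0)$ | $(X,1+\beta X)$ | $(Y,Y)$ |
|---|---|---|---|---|---|
| $0$ | $K_1$ | $K_2$ | $K_3$ | $K_4$ | $K_1-(\alpha-\beta)Y(1/\tau-t)$ |

As $t\le1/\tau$, all of them are at most $K^+$.

**Low scales, $\beta>\alpha$.** Now $R,\rho\lesssim NR^\beta$, so
$$\operatorname{diam}Q_j\lesssim(NR^\beta)^\beta\lesssim NR^\beta R^{\beta-1}\le NR^\alpha .$$
Consequently
$$\big|\eta\cdot e_i-|b_i|\big|\lesssim NR^\alpha\qquad(\eta\in Q_j).\tag{4.3}$$
In particular, $R\lesssim\rho$ or $R\lesssim N^X$. Put $\Theta'=\min(1,NR^\alpha/\rho)$. Counting by volume, each $i$ has $O(\rho^{\bar\omega}\Theta')$ partners.

For fixed $j$, (4.3) confines $e_i$ to an equatorial band of width $C\max(R,NR^\alpha)/\rho$. This width is $\gtrsim R^{\alpha-\beta}\ge R^{\beta-1}$. So the band is covered by $O(R^{(d-1)(1-\beta)}\max(R,NR^\alpha)/\rho)$ caps of radius $R^{\beta-1}$. On each cap, $b_j\cdot e$ varies by $O(\rho R^{\beta-1})=O(NR^\alpha)$. By (G2) and (4.3), each cap carries $O(\min(R,NR^\alpha)/R^\alpha)$ partners. Multiplying, and using also the trivial bound $O(R^{\bar\omega})$, we see that $j$ has $O(R^{\bar\omega}\Theta')$ partners.

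Since $Z\lesssim V$, we get $[\mathcal E]\lesssim N^{F(x,y)}$ with
$$F=\sigma(y-x)+\omega h(y-x)_++h\big(\beta\min(x,y)-\alpha\max(x,y)\big)_++\frac{\bar\omega x+\min(0,1+\alpha x-y)}\tau.$$
The region is the union of three triangles. They have the common vertex $(X,X)$ and the opposite sides $[(X,0),(0,0)]$, $[(0,0),(0,1)]$ and $[(0,1),(Y,Y)]$. The function $F$ is convex on each, and
$$F(0,0)=0,\qquad F(0,1)=K_2,\qquad F(X,0)=K_3,\qquad F(Y,Y)=K_4.$$
Finally, $F(X,X)=h(\beta-\alpha)X+\bar\omega X/\tau\le K_4$, because $X\le Y$ and $\bar\omega X\le d$. ∎

**Proposition 4.** *If $K>K^+$ and $n$ is as in Theorem A, the operator has norm $O(\|\gamma\|_{K,n})$.*

*Proof.* Let $r=\min(1,p)$. In the synthesis case consider the map
$$(z_i)\mapsto\Big(\Big(\sum_{i:(i,j)\in\mathcal E}|m_{ij}z_i|^r\Big)^{1/r}\Big)_j .$$
In the analysis case interchange the roles of $i$ and $j$. This map has norm at most $[\mathcal E]$ on $\ell^q$. For $q\le r$ this follows from $\ell^q\subset\ell^r$, and for $q>r$ from Schur's test on $\ell^{q/r}$.

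By Lemmas 2 and 3 and the $r$-triangle inequality, the $\tau$-th power of the operator norm is
$$\lesssim\|\gamma\|_{K,n}^\tau\sum_NN^{\tau(K^+-K)}\log^2N\lesssim\|\gamma\|^\tau_{K,n}.$$

The same estimates justify convergence. Since $K,n>d$, we have $|\gamma_i(x)|\lesssim\langle x\rangle^{-n}$, so the series defining $S_ic_i$ converges absolutely. The sum $\sum_i\|P_jS_ic_i\|_p^r$ grows at most polynomially in $R_j$. By (2.2), so does $\sum_i\|P_jS_ic_i\|_\infty$. Hence $\sum_iS_ic_i$ converges unconditionally in $\mathcal S'$. Likewise $\sum_jA_iP_jf$ converges in $\ell^p$. ∎

## 5. Proof of Theorem A(i)

Take $0\le\chi_0\in C_c^\infty(B_{2L_0})$ equal to 1 on $B_{L_0}$, and put
$$G(\xi)=\sum_j(\chi_0|\hat\gamma_j|^2)(T_j^{-1}(\xi-b_j))\ge c^2,\qquad \hat\eta_i=\frac{\chi_0\hat\gamma_i}{G(b_i+T_i\cdot)}.$$
Because $\alpha,\beta<1$, each set $b_j+T_jB_{2L_0}$ lies in $Q_j^{L'}$ for a fixed $L'$. By (G1), $\|\eta\|_{K',n}<\infty$ for every $K'$. Moreover
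$$\sum_i(\hat\gamma_i\overline{\hat\eta_i})(T_i^{-1}(\xi-b_i))=1.\tag{5.1}$$

The bounds of Proposition 4 are not uniform as $\delta\to0$. We therefore express the discretisation error on a coarse lattice. For small $\delta$, choose an integer multiple $\delta'$ of $\delta$ in $[1/(20L_0),1/(10L_0)]$. Take $\chi_1\in C_c^\infty(B_{3L_0})$ equal to 1 on $B_{2L_0}$, and define the windows $r=(r_i)$ by
$$\hat r_i=\hat\gamma_i\sum_{m\in\mathbb Z^d\setminus\{0\}}\chi_1(\cdot-m/\delta).$$
These functions vanish on $B_{1/(2\delta)}$. Hence, for $K^+<K'<K$,
$$\|r\|_{K',n}\lesssim\delta^{K-K'}\|\gamma\|_{K,n}.\tag{5.2}$$

A bounded function $u$ with spectrum in $B_{2L_0}$ satisfies $u=\delta'^d\sum_ku(\delta'k)\check\chi_1(\cdot-\delta'k)$. Poisson summation gives $\delta^d\sum_k\check\chi_1(\delta k)\gamma_i(\cdot-\delta k)=\gamma_i*\check\chi_1+r_i$. Since $\delta'\mathbb Z^d\subset\delta\mathbb Z^d$, these combine to give
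$$\delta^d\sum_ku(\delta k)\gamma_i(\cdot-\delta k)=\gamma_i*u+\delta'^d\sum_ku(\delta'k)r_i(\cdot-\delta'k).$$

Take $u(x)=\langle f,\eta_i(\cdot-x)\rangle$ with $f\in L^\infty$. We obtain an identity between integral operators with kernels $O(\langle x-y\rangle^{-n})$. The adjoint identity therefore also holds on $L^\infty$. Transport both identities to the cell $i$, apply them to $P_jf$ for $f\in\mathcal W$, and sum over $j$ and $i$. By (5.1) the convolution terms sum to $f$; this sum is finite when tested against a function with compact spectrum. Thus on $\mathcal W$, in the synthesis and analysis cases respectively,
$$\delta^dS_\gamma^\delta A_\eta^\delta=\mathrm{Id}+\delta'^dS_r^{\delta'}A_\eta^{\delta'},\qquad \delta^dS_\eta^\delta A_\gamma^\delta=\mathrm{Id}+\delta'^dS_\eta^{\delta'}A_r^{\delta'}.$$

The step $\delta'$ stays in a fixed compact interval. By Proposition 4 and (5.2), the error term has norm $O(\delta^{K-K'})$. For small $\delta$, a Neumann series inverts the right side, which gives the required one-sided inverse.

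If the hypotheses hold throughout $\mathcal P$, choose $K'>\max_{\mathcal P}K^+$. The bounds are then uniform on $\mathcal P$, and the series does not depend on $(p,q,s)$. ∎

## 6. Proof of Theorem A(ii)

### Reduction

Since $K^-\ge d$, we may assume $K>d/2$. Let $\mathcal X$ be the Banach space of $\gamma\in L^2$ supported in $\overline{B_1}$ with $\|\gamma\|_{K,0}<\infty$. Writing $\gamma$ as its product with a cutoff function shows that $\|\gamma\|_{K,n}\lesssim_n\|\gamma\|_{K,0}$.

Fix $\delta$. Compute the operator norm on finitely supported sequences, or on Schwartz functions with compact spectrum. As a function of $\gamma\in\mathcal X$ it is homogeneous and lower semicontinuous, and its $\tau$-th power is subadditive. If it is unbounded on the unit ball, then by Baire's theorem it is infinite on a dense $G_\delta$ set. We may intersect these sets over all rational $\delta$. The intersection meets the nonempty open set of windows whose Fourier transform has no zero in a given large closed ball, and those windows are nondegenerate.

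It therefore suffices to find, for large $N$, smooth windows $g$ with $\|g\|_{\mathcal X}\lesssim N^K$ and operator norm $\gtrsim N^{K^-}$.

### Test windows

Call a pair $(i,j)$ *close* if $Q_j\subset b_i+T_iB_{C_1N}$, where $C_1$ is a large constant. Fix $\phi\in C_c^\infty(B_1)$ with $\hat\phi\ge0$ everywhere and $\hat\phi\ge1$ on $[-1,1]^d$. We use a *positive* window and a *random* window:
$$\hat g=\hat\phi\big(\cdot/(C_1N)\big),\qquad \hat g=\sum_{m\in\mathbb Z^d,\ |m|\le2C_1N}\pm\hat\phi(\cdot-m).$$
The signs are independent and uniform. Both windows satisfy $\|g\|_{\mathcal X}\lesssim N^K$, and (3.1) holds with $\epsilon\lesssim1$.

Let $u_{ij}=g*\check\Phi$, where $\Phi=\varphi_j(b_i+T_i\cdot)$. For the random window, a close pair and $r\le2$, we claim that
$$\mathbb E\|u_{ij}\|_r^r\gtrsim\big(v^{1-1/r}V^{1/r-1/2}\big)^r.\tag{6.1}$$
Let $\hat u_m=\hat\phi(\cdot-m)\Phi$ and $H=(\sum|u_m|^2)^{1/2}$. Then $\|H\|_2^2\gtrsim v$ and $\sum\|\hat u_m\|_1\lesssim v$. The support of $\Phi$ meets every unit cube in measure $O(v/V)$, so $\|\hat u_m\|_1\lesssim v/V$. Hence $\|H\|_\infty^2\lesssim v^2/V$. Khintchine's inequality gives
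$$\mathbb E\|u_{ij}\|_r^r\gtrsim\|H\|_r^r\ge\|H\|_2^2\|H\|_\infty^{r-2},$$
and (6.1) follows.

We will also use the functions $f_j^y=\Delta_j^{1/p-1}\check\varphi_j(\cdot-y)$, which satisfy $\|f_j^y\|_p\lesssim1$.

### The exponent $K_2$

Fix an index $i$. Let $J$ consist of the $\asymp N^{\bar\omega}$ cells meeting $\{N\le|\xi|\le2N\}$. The pairs $(i,j)$ with $j\in J$ are close, and $v\asymp V\asymp N^\omega$.

Given $r$, we can choose the window so that, for a fixed proportion of the $j\in J$,
$$\|P_j\Gamma_i\|_r\gtrsim N^{\omega\max(1/2,\,1-1/r)}.\tag{6.2}$$
For $r\ge2$, use the positive window, the bound $P_j\Gamma_i(0)\gtrsim N^\omega$, and (2.2). For $r<2$, use (6.1) and the matching upper bound (3.1).

For synthesis, a single atom and (6.2) with $r=p$ give norm $\gtrsim N^{K_2}$.

For analysis, let $J'$ consist of one or of all the indices satisfying (6.2).

- If $p\ge1$, take $r=p'$. Choose $g_j\in C_c^\infty$ with $\|g_j\|_p\le1$ and $\langle g_j,P_j\Gamma_i\rangle\ge\frac12\|P_j\Gamma_i\|_{p'}$. Then $f=\sum_{j\in J'}P_jg_j$ has a coefficient of size $\gtrsim N^{\omega h}\#J'$.
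- If $p<1$, use the positive window and $f=\sum_{j\in J'}f_j^{y_j}$, where the $y_j$ are widely separated points of the lattice $(x_{ik})_k$. Then $\|A_if\|_p\gtrsim N^{\omega/p}(\#J')^{1/p}$.

By (2.5), $\|f\|_{\mathcal W}\lesssim N^s(\#J')^{1/q}$. The better choice of $J'$ gives $N^{-s+\omega h+\bar\omega\lambda}=N^{K_2}$.

### Configurations for the other exponents

We use finite sets $\mathcal E\subset I'\times J'$ of close pairs with $R_i\asymp R$ and $R_j\asymp\rho\le R$. Write $n_1=\#\mathcal E/\#I'$ and $n_2=\#\mathcal E/\#J'$ for the two mean degrees. Let $I_R$ be the set of cells meeting $\{R\le|\xi|\le2R\}$. All counts below are by volume.

**(a)** Take $\rho=R=N^{2/(1-\max(\alpha,\beta))}$ and $I'=I_R$. Take all pairs $i\sim_Nj$ with $i\in I'$, and let $J'$ be the set of $j$ that occur. The pairs are close by (4.2), and $n_1,n_2\gtrsim N^d$. If $\beta\le\alpha$, then $M\asymp1$.

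**(b)** Take $R=N^X$, $\rho=1$ and $\mathcal E=I_R\times\{j_0\}$, with $j_0$ fixed. Then $n_1=1$, $n_2\asymp R^{\bar\omega}$ and $M\asymp1$.

**(c)** For $\beta\le\alpha$, take $R=N^X$ and $\rho=NR^\beta$. Fix two open cones whose directions make angles in $[\pi/6,\pi/3]$ with each other. Let $I'$ be the cells meeting the part $R\le|\xi|\le2R$ of the first cone. Let $J'$ be those meeting the part $\rho\le|\xi|\le2\rho$ of the second. Put $\mathcal E=I'\times J'$.

These pairs are close because $R^{1-\alpha}=\rho R^{-\beta}=N$. Here $n_1\asymp\rho^{\bar\omega}$, $n_2\asymp R^{\bar\omega}$, $|\cos\theta|\asymp1$ and $M\asymp\rho^\alpha R^{-\beta}=N^{\alpha-\beta}$.

**(d)** For $\beta>\alpha$, take $\rho=R=(C_2N)^Y$ with $C_2$ large, and $I'=I_R$. Join $i$ to $j$ if $Q_j$ meets
$$\{b_i+T_i\zeta:\ |\zeta|<N,\ |(\zeta_2,\dots,\zeta_d)|>N/2\}.$$
Let $J'$ be the set of $j$ that occur. The pairs are close by (4.2). Here $n_1,n_2\gtrsim N^d$, $\sin\theta\asymp|\cos\theta|\asymp1$ and $M\asymp N^{(\beta-\alpha)Y}$.

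### The case $p\le1$

We use (a) only for $\beta\le\alpha$. Then every configuration has $V\asymp M$ and $Z\lesssim1$, by Lemma 1. We claim that for some choice of signs the operator norm is
$$\gtrsim(\rho/R)^aM^tn_1^{\lambda}n_2^{1/\tau-\lambda}.\tag{6.3}$$
Configuration (a) then gives $K_1$, (b) gives $K_3$, and (c) and (d) give $K_4'$. This suffices, since $K_4'\ge K_1$ when $\beta>\alpha$.

For synthesis, call $i$ the *input* and $j$ the *output*. Assign to the input $i$ a unit coordinate vector $c_i$, and put $w_{ij}=\|P_jS_ic_i\|_p=\|u_{ij}\|_p$. This does not depend on the position of the coordinate. Put $w=(\rho/R)^{\omega(1-1/p)}M^t$.

For analysis, call $j$ the input and $i$ the output. Assign to $j$ the function $f_j^{y_j}$, and put $w_{ij}=\|A_if_j^{y_j}\|_p$ and $w=M^t$. As a function of $y_j$, the quantity $w_{ij}^p$ is periodic with mean $\delta^{-d}v^{1-p}\|u_{ij}\|_p^p$.

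In both cases (3.1) gives $w_{ij}\lesssim w$ on $\mathcal E$. By (6.1) we can fix the signs, and then choose arbitrarily widely separated positions for the inputs, so that
$$\sum_{(i,j)\in\mathcal E}w_{ij}^p\gtrsim w^p\,\#\mathcal E.$$
In the analysis case the positions are found by averaging each $y_j$ over a large distant ball. It follows that a fixed proportion of the pairs have $w_{ij}\gtrsim w$.

If $q\le p$, test on the single input that belongs to the most such pairs. This gives (6.3).

If $q>p$, test on the sum of all inputs. Let $n_{\rm in}$ and $n_{\rm out}$ be the numbers of inputs and outputs. For widely separated inputs, the $p$-th powers of their contributions to each output add up asymptotically. By Hölder's inequality, the unweighted ratio of norms is
$$\gtrsim w\,(\#\mathcal E)^{1/p}\,n_{\rm out}^{1/q-1/p}\,n_{\rm in}^{-1/q}.$$
Restoring the weights gives (6.3).

### The case $p>1$

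It remains to obtain $K_1$ and $K_3$. We use the positive window.

In configuration (a), place all inputs at the origin. All Fourier transforms involved are then nonnegative. Evaluate each output at the origin, and use (2.2) in the synthesis case. Its norm is at least a constant times the number of chosen inputs joined to it. Choose one input of maximal degree if $q\le1$, and all inputs if $q>1$. This gives $N^{d/\tau}=N^{K_1}$.

In configuration (b), let $\psi=\check\varphi_{j_0}$.

For synthesis take $c_i=(\Delta_i^{-1/p}\psi(x_{ik}))_k$. This sequence decreases rapidly, and $\|c_i\|_p\lesssim1$. Poisson summation gives $\mathcal F(S_ic_i)\ge\delta^{-d}\varphi_{j_0}$. By (2.2), $\|P_{j_0}\sum_{i\in I''}S_ic_i\|_p\gtrsim\#I''$ for every $I''\subset I_R$. Taking one index or all of them gives $R^{-s+\bar\omega(1-1/q)_+}=N^{K_3}$.

For analysis, $\Delta_i^{1/p}A_i\psi$ consists of the samples of $\mathcal F^{-1}(\varphi_{j_0}\hat\Gamma_i)$ at the points $x_{ik}$. This function is $\gtrsim1$ at the origin and has bounded gradient. So its modulus is $\gtrsim1$ at $\gtrsim\Delta_i$ lattice points. Hence $\|A_i\psi\|_p\gtrsim1$ for all $i\in I_R$, which gives $R^{s+\bar\omega/q}=N^{K_3}$. ∎

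## 7. Proof of Theorem C

The condition $p_1\le p_2$ is necessary: test on $f(\varepsilon\,\cdot)$ with $\hat f\in C_c^\infty$ and let $\varepsilon\to0$. Assume it from now on.

Write $Q_i,\varphi_i,P_i$ for the first grid and $Q_j',\varphi_j',P_j'$ for the second. Let $Q_c$ run through the cells of a grid for the coordinatewise maximum of the parameters. Fix $c$, put $R=R_c$, and set
$$\Lambda=R^{\omega_\wedge},\qquad n_I=R^{\omega_2-\omega_\wedge},\qquad n_J=R^{\omega_1-\omega_\wedge},\qquad D_c=\Lambda^{1/p_1-1/p_2}n_J^\nu n_I^\mu .$$

Let $J_c$ consist of the $j$ whose cells meet $Q_c$. Let $I_c$ consist of the $i$ whose cells meet one of these. By (G1), all these cells lie in a fixed enlargement $Q_c^{L'}$. Since $\omega_1+\omega_2=\omega_\wedge+\omega_\vee$, counting by volume gives $\#I_c\lesssim n_I$ and $\#J_c\lesssim n_J$. Each $i$ belongs to boundedly many sets $I_c$.

At a point $\xi\in Q_i\cap Q_j'$, the matrices $H_\xi$ for the two parameter pairs have the same axes. By (G1), $Q_i\cap Q'_j$ therefore lies in an ellipsoid of volume $O(\Lambda)$. After rescaling that ellipsoid to the unit ball, the functions $\varphi_i\varphi_j'$ and $\tilde\varphi_i\varphi_j'$ are bounded in $C_c^\infty$. Hence their inverse Fourier transforms have $L^p$ norm $O(\Lambda^{1-1/p})$.

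We show that the embedding holds if and only if
$$\text{multiplication by }(R_c^{s_2-s_1}D_c)_c\text{ is bounded from }\ell^{q_1}\text{ to }\ell^{q_2}.\tag{7.1}$$
There are $\asymp R^{d-\omega_\vee}$ cells with $R_c\asymp R$, so (7.1) is exactly the stated condition.

**Sufficiency.** Put $u=\max(p_1,p_1')$ and $w=\min(p_2,p_2')$, where $p'=\infty$ for $p\le1$. Then $w\le2\le u$. For $f_{ij}=P_iP_j'f$ we have
$$\|P_j'f\|_{p_2}\lesssim\|(\|f_{ij}\|_{p_2})_i\|_{\ell^w},\qquad \|(\|f_{ij}\|_{p_1})_j\|_{\ell^u}\lesssim n_J^{(1/p_1-1)_+}\|P_if\|_{p_1}.$$
For exponents at least 1, these follow by interpolating the maps $(F_i)\mapsto\sum\mathcal F^{-1}(\tilde\varphi_i\hat F_i)$ and $F\mapsto(P'_jF)$ between the exponents $1,2,\infty$. For exponents below 1, the first is the $p_2$-triangle inequality and the second follows from (2.3).

Let the indices run over $I_c$ and $J_c$. Hölder's inequality, Minkowski's inequality (valid because $w\le u$) and (2.2) give
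$$\begin{aligned}\big\|\|P_j'f\|_{p_2}\big\|_{\ell^{q_2}_j}&\lesssim n_J^{(1/q_2-1/u)_+}\Big\|\big\|\|f_{ij}\|_{p_2}\big\|_{\ell^u_j}\Big\|_{\ell^w_i}\\&\lesssim\Lambda^{1/p_1-1/p_2}n_J^{\nu}\big\|\|P_if\|_{p_1}\big\|_{\ell^w_i}\lesssim D_c\big\|\|P_if\|_{p_1}\big\|_{\ell^{q_1}_i}.\end{aligned}$$
Summing over $c$ with (7.1) proves the embedding.

**Necessity.** Let $I'$ be either the set of all $i$ with $Q_i\cap Q_c\ne\emptyset$, which has $\asymp n_I$ elements, or one element of that set. Let $J'$ consist of all $j$ whose cells meet some $Q_i$ with $i\in I'$. Then $\#J'\lesssim n_J$.

For each $i\in I'$ we have $\sum_j\int\varphi_i(\varphi_j')^2\asymp n_J\Lambda$, and each term is $O(\Lambda)$. Call $(i,j)$ *good* if its term is at least a small fixed multiple of $\Lambda$. Every $i\in I'$ then has $\gtrsim n_J$ good partners. Hence $\gtrsim n_J$ indices $j$ have $\gtrsim\#I'$ good partners; call these *rich*. We either keep $J'$ or replace it by a single rich index. Put
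$$f_c=\sum_{i\in I',\,j\in J'}\mathcal F^{-1}(\varphi_i\varphi_j')(\cdot-y_i-z_j).$$

Take the $z_j$ either widely separated or all zero, and set $\kappa_1=1/p_1$ or $\kappa_1=1-1/p_1$ accordingly. Take the $y_i$ either widely separated, on a much larger scale, or all zero, and set $\kappa_2=1/p_2$ or $\kappa_2=1-1/p_2$ accordingly. A singleton always counts as separated.

For fixed $i$, the sum over $j$ has $L^{p_1}$ norm $O(\Lambda^{1-1/p_1}(\#J')^{\kappa_1})$. When the $z_j$ vanish, this holds because the sum is a translate of $\check\varphi_i$. By (2.5), the norm of $f_c$ in the first space is
$$\lesssim R^{s_1}\Lambda^{1-1/p_1}(\#J')^{\kappa_1}(\#I')^{1/q_1}.$$

Fix a rich $j\in J'$, and group the terms of $P_j'f_c$ by their translation parameter. Distinct groups are widely separated, so their norms combine asymptotically in $\ell^{p_2}$. Each group is a translate of a function with nonnegative Fourier transform. We bound it from below by evaluating at its centre and using (2.2).

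- If the $y_i$ are separated, each good partner $i$ gives a group with spectrum in $Q_i\cap Q_j'$ and value $\gtrsim\Lambda$ at its centre.
- If the $y_i$ vanish, the group centred at $z_j$ has spectrum in $Q_j'$, of volume $\asymp n_I\Lambda$, and value $\gtrsim n_I\Lambda$ at its centre.

In both cases $\|P_j'f_c\|_{p_2}\gtrsim\Lambda^{1-1/p_2}(\#I')^{\kappa_2}$. The ratio of the norms of $f_c$ in the two spaces is therefore
$$\gtrsim R^{s_2-s_1}\Lambda^{1/p_1-1/p_2}(\#J')^{1/q_2-\kappa_1}(\#I')^{\kappa_2-1/q_1}.$$
The best of the available choices gives $R^{s_2-s_1}D_c$.

The spectrum of $f_c$, and every cell of either grid that meets it, lie in a fixed enlargement of $Q_c$. Split the indices $c$ into finitely many families in which these enlargements are disjoint. Testing the embedding on finite linear combinations of the $f_c$ from one family gives (7.1). ∎
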